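\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}

\title[Self-Covering]{Self-Covering, Finiteness, Polycyclicity, and Splitting Off Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

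\begin{document}

\begin{abstract}
Qin and Su proved a homotopy finiteness theorem for self-covering spaces with abelian fundamental group. We extend it to all virtually polycyclic fundamental groups. In particular, a closed self-covering manifold of dimension at least $6$ with torsion-free nilpotent fundamental group fibers over a circle. If the iterated images of the fundamental group have finite intersection, we show under a dimension hypothesis that a manifold homeomorphic to its cover is finitely covered by the product of a nilmanifold and a simply connected manifold. We also construct a metabelian counterexample to finiteness, which answers questions of Qin--Su and Qin--Su--Wang.
\end{abstract}

\maketitle

\section{Introduction}
We call a space self-covering when it has the homotopy type of one of its own nontrivial covers. The model examples are products $B\times F$, where $B$ is a nilmanifold that covers itself and $F$ is arbitrary. One would like to know how far a self-covering manifold can be from these models.

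Dimension $3$ was treated by Wang and Wu \cite{WW}. Van Limbeek \cite{VL} studied self-coverings all of whose iterates are regular. Up to finite covers, he obtained a principal torus bundle under a compactness hypothesis, and a product in the holomorphic K\"ahler case. For homotopy equivalences, the closest work is that of Qin, Su and Wang \cite{QSW} and its extension by Qin and Su \cite{QS}. Their homotopy finiteness and fibering theorems require an abelian fundamental group.

Throughout, $X$ is a connected CW complex, $q\colon X'\to X$ is a nontrivial connected covering, and $h\colon X\to X'$ is a homotopy equivalence. Both maps preserve base points. Put
\[
\pi=\pi_1(X),\qquad \varphi=(qh)_\#\colon\pi\to\pi,\qquad G=\bigcap_{k\ge1}\varphi^k(\pi).
\]
For $H\le\pi$ let $X_H$ be the corresponding cover. We write $\overline X=X_G$, and $\widetilde X$ for the universal cover. CAT denotes any one of DIFF, PL and TOP.

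\begin{question}\label{que_main}
If $X$ is finitely dominated, must $\overline X$ be finitely dominated? If $X$ is a closed manifold, does it fiber, or even split as a product after a finite cover?
\end{question}

For abelian $\pi$ the first part has a positive answer \cite[Theorem~A]{QS}, on which the fibering theorems of that paper rest. It has a negative answer for the Baumslag--Solitar group $BS(2,3)$, where $G$ need not be finitely generated \cite[Theorem~N]{QS}. We show that the answer is positive for virtually polycyclic groups. For metabelian groups it is negative, even when $G$ is finitely presented and normal.

\subsection{CW Complexes}
A complex has finite type if each of its skeleta is finite. Here is the main theorem.

\begin{bigthm}\label{thm_finite}
Suppose $\pi$ is virtually polycyclic.
\begin{enumerate}
\item The covering $q$ is finite. There is a nontrivial torsion-free nilpotent normal subgroup $N$ of $\pi$ with $\varphi(N)\le N$, $N\cap G=1$ and $[\pi:NG]<\infty$.
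\item Let $H\le\pi$ satisfy $[\pi:NH]<\infty$. If $X$ is homotopy equivalent to a complex of finite type (resp.\ is finitely dominated), then so is $X_H$. In particular this holds for $\overline X$.
\end{enumerate}
\end{bigthm}

From now on $N$ is the subgroup constructed in Proposition \ref{prop_structure}, and $n$ is its Hirsch length.

\begin{remark}
For abelian $\pi$ and $H=G$, this is \cite[Theorem~A]{QS}. We do not assume that $G$ is normal, and it often is not. For example, let $\pi=\Z^2\rtimes\Z$ with hyperbolic monodromy, and let $\varphi$ double $\Z^2$ and fix $\Z$. Then $G=\Z$, and one may take $N=\Z^2$.
\end{remark}

\subsection{Poincar\'e Duality Spaces}
Poincar\'e spaces are understood in the sense of Wall \cite{Wall67}, with duality for all local coefficients. The next result generalizes \cite[Theorem~C]{QS}.

\begin{bigthm}\label{thm_Poincare}
Suppose $X$ is a finitely dominated Poincar\'e space of formal dimension $d$, and $\pi$ is virtually polycyclic.
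\begin{enumerate}
\item $\overline X$ is a finitely dominated Poincar\'e space of formal dimension $d-n$.
\item If $G$ is normal and $\pi/G$ is torsion-free, there is a homotopy pullback
\[
\xymatrix{X\ar[r]^{qh}\ar[d]_p & X\ar[d]^p\\ B\ar[r]^{\psi} & B}
\]
in which $B$ is an $n$-dimensional infra-nilmanifold, $p$ has homotopy fiber $\overline X$, and $\psi$ is a based affine covering with $\bigcap_k\operatorname{im}\psi_\#^k=1$.
\end{enumerate}
\end{bigthm}

\subsection{High Dimensional Manifolds}
We first fiber over a circle.

\begin{bigthm}\label{thm_circle}
Suppose $X=M$ is a closed $\mathrm{CAT}$ manifold of dimension at least $6$, and $\pi$ is torsion-free and virtually polycyclic. Every epimorphism $\theta\colon\pi\to\Z$ with $\theta(N)\ne0$ is induced by a $\mathrm{CAT}$ bundle projection $M\to S^1$. If $\pi$ is nilpotent, such a $\theta$ exists.
\end{bigthm}

In \cite[Theorem~F]{QS}, $\pi$ is free abelian and $\theta$ must vanish on $G$. Our condition is weaker even for those groups, since it excludes only a proper subspace of $H^1(M;\Q)$.

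Bundles over tori are obtained in \cite[Theorems~K, L]{QS} in TOP, for $G=0$, when $n\le2$ or the fiber is highly connected. By allowing a finite cover and imposing a tangential condition, we get a product in all three categories, with no connectivity hypothesis.

\begin{bigthm}\label{thm_split}
Suppose $\pi$ is virtually polycyclic and $G$ is finite.
\begin{enumerate}
\item If $X$ is finitely dominated, then some finite cover of $X$ is homotopy equivalent to $B\times\widetilde X$, where $B$ is an $n$-dimensional nilmanifold.
\item Suppose $X=M$ is a closed $\mathrm{CAT}$ $m$-manifold with $m-n\ge5$, and $h$ preserves the rational Pontrjagin classes. (This holds if $h$ is a homeomorphism.) Then some finite cover of $M$ is $\mathrm{CAT}$ isomorphic to $B\times F$, where $B$ is an $n$-dimensional nilmanifold and $F$ is a simply connected closed $\mathrm{CAT}$ manifold.
\end{enumerate}
\end{bigthm}

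When $\pi$ is abelian, $B$ is a torus, and this case also goes beyond \cite{QSW,QS}. Remark \ref{rmk_sharp} discusses the hypotheses.

\subsection{Non-Polycyclic Fundamental Groups}
Qin and Su ask in \cite[Question~11.1]{QS} whether their finiteness theorem holds whenever $G$ is finitely presented and normal. The case $\pi/G\cong\Z$ is \cite[Question~7.1]{QSW}. Both questions have negative answers.

\begin{bigthm}\label{thm_example}
Let $\ell$ be an odd prime and $\Gamma=\langle s,u\mid usu^{-1}=s^\ell\rangle$. There is a finite $5$-dimensional complex $X$, with an $\ell$-fold cover $X'$ and a homotopy equivalence $h\colon X\to X'$, such that:
\begin{enumerate}
\item $\pi=\Gamma\times\Z$ and $\varphi(g,j)=(g,\ell j)$, so that $G=\Gamma$;
\item $\overline X$ is not homotopy equivalent to any complex with finite $3$-skeleton.
\end{enumerate}
For each $m\ge10$ there is also such an example in which $X$ is a closed smooth $m$-manifold and $h$ is a diffeomorphism.
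\end{bigthm}

The group $\Gamma\times\Z$ is torsion-free and metabelian, and it has a finite classifying space. So ``polycyclic'' cannot be replaced by ``solvable'' in Theorem \ref{thm_finite}.

\subsection{Algebraic Foundation}
All the positive results come from a theorem about modules. A group acts \emph{unipotently} on a module if a power of its augmentation ideal annihilates the module.

\begin{bigthm}\label{thm_module}
Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $\pi$, and let $\fM$ be a finitely generated $\Z[\pi]$-module. Suppose there is an additive bijection $\eta\colon\fM\to\fM$ with
\begin{equation}\label{eqn_twisted}
\eta(gx)=\varphi(g)\eta(x)\qquad(g\in\pi,\ x\in\fM).
\end{equation}
Then a finite-index subgroup of $N$ acts unipotently on $\fM$. Moreover, $\fM$ is finitely generated over $\Z[H]$ whenever $[\pi:NH]<\infty$.
\end{bigthm}

The module $\Z[\pi/N]$ shows that the condition on $H$ is optimal. The counterpart \cite[Theorem~Q]{QS} concerns Laurent polynomials over a commutative Noetherian ring, and its proof compares dimensions over residue fields. Those dimensions may be infinite here. We use instead an ascending chain in a module over a skew group ring. This is an equivariant version of an argument of V\'amos \cite{Vamos} and Resco--Small--Wadsworth \cite{RSW} for the finite generation of fields.

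\subsection{Outline}
Section \ref{sec_group} constructs $N$, and Section \ref{sec_algebra} proves Theorem \ref{thm_module}. Theorems \ref{thm_finite}--\ref{thm_example} are proved in order in Sections \ref{sec_CW}--\ref{sec_example}. Section \ref{sec_question} lists some questions.

\section{Eigenvalues and Polycyclic Groups}\label{sec_group}
We use standard facts on virtually polycyclic groups from \cite{Segal}. Such a group $\Pi$ satisfies the ascending chain condition on subgroups, and $\Z[\Pi]$ is Noetherian. Injective endomorphisms of $\Pi$ have images of finite index. The subgroup $\Pi^{(j)}$ generated by all $j$th powers is fully invariant and has finite index.

Suppose $\Pi$ is finitely generated, torsion-free and nilpotent. An injective endomorphism $\varphi$ induces an automorphism of the rational Mal'cev Lie algebra of $\Pi$. It preserves the lattice spanned by $\log\Pi$, so its eigenvalues are algebraic integers. Since $[\Pi:\varphi(\Pi)]=|\det\varphi|$, the map $\varphi$ is onto exactly when all the eigenvalues are units.

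We call $\varphi$ \emph{unit-free} if no eigenvalue is a unit. In that case $\bigcap_k\varphi^k(\Pi)=1$, because $\varphi$ maps this subgroup onto itself. We often use that the product of a non-unit with any algebraic integer is a non-unit.

The following proposition refines the argument by which Der\'e \cite{Dere} proved that $\pi$ is virtually nilpotent when $G$ is finite. A profinite analogue is due to Reid \cite{Reid}.

\begin{proposition}\label{prop_structure}
Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $\pi$, and $G=\bigcap_k\varphi^k(\pi)$. There are normal subgroups
\[
1=N_0\le N_1\le\dots\le N_c=N\le\Phi\le\pi_0
\]
of $\pi$, each equal to its preimage under $\varphi$, with the following properties.
\begin{enumerate}
\item $\pi_0$ is torsion-free of finite index, $\Phi$ is nilpotent, and $\pi_0/\Phi$ is abelian. A power of $\varphi$ induces the identity on $\pi_0/\Phi$.
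\item $\varphi$ is unit-free on $N$. Each $N_i/N_{i-1}$ is free abelian, and $[\Phi,N_i]\le N_{i-1}$.
\item $\varphi$ induces an automorphism of $\pi/N$.
\item $N\cap G=1$ and $[\pi:NG]<\infty$.
\end{enumerate}
\end{proposition}

The last assertion needs a lifting lemma.

\begin{lemma}\label{lem_lift}
Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $\Pi$, and let $Z$ be a free abelian normal subgroup with $\varphi(Z)\le Z$. Suppose $\varphi$ is unit-free on $Z$ and induces an automorphism of $\Pi/Z$. Then there is $H\le\Pi$ with $\varphi(H)=H$ and $[\Pi:HZ]<\infty$.
\end{lemma}
\begin{proof}
Push out the extension along $Z\to Z_\Q=Z\otimes\Q$. This gives a group $\Pi_\Q\ge\Pi$, to which $\varphi$ extends injectively. Choose generators $x_1,\dots,x_r$ of $\Pi/Z$ and words $w_i$ with $\varphi(w_i(x))=x_i$.

The lifts $y=(y_1,\dots,y_r)$ of $x$ to $\Pi_\Q$ form an affine space over $Z_\Q^r$. The formula $T(y)_i=\varphi(w_i(y))$ defines an affine self-map of it. Its linear part is
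\[
T_0(z)_i=\varphi\Big(\sum_j a_{ij}z_j\Big),
\]
where $a_{ij}\in\Z[\Pi/Z]$ are the Fox derivatives of the $w_i$. Each $\varphi^k(Z)$ is a $\Pi/Z$-submodule, since $\varphi$ is onto on $\Pi/Z$. Hence $T_0^k(Z^r)\subseteq\varphi^k(Z)^r$ for all $k$. These subgroups have zero intersection, so $1$ is not an eigenvalue of $T_0$. Thus $T$ has a fixed point $y$.

The group $H'=\langle y_1,\dots,y_r\rangle$ satisfies $H'\le\varphi(H')$. For some $j$ it lies in $\Pi'=(\frac1jZ)\Pi$, which is $\varphi$-invariant and contains $\Pi$ with finite index. The ascending chain $\varphi^k(H')$ in $\Pi'$ stabilizes, so $\varphi(H')=H'$. Put $H=H'\cap\Pi$. Then $\varphi(H)\le H$, and these two groups have the same finite index in $H'$, so they are equal. Since $H'$ maps onto $\Pi/Z$, the subgroup $HZ$ has finite index.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_structure}]
(1). By Mal'cev's theorem, some $\pi^{(j)}$ is torsion-free with nilpotent commutator subgroup. The ascending chain $\varphi^{-k}(\pi^{(j)})$ stabilizes at a normal subgroup $\pi_0$ with $\varphi^{-1}(\pi_0)=\pi_0$. As $\pi_0$ embeds in $\pi^{(j)}$, it is torsion-free and $D=[\pi_0,\pi_0]$ is nilpotent.

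Let $\mathfrak d$ be the Lie algebra of $D$, and let $E\subseteq\mathrm{End}(\mathfrak d)$ be the $\Q$-span of $\Ad(\pi_0)$. The normal subgroup $D$ acts unipotently on $\mathfrak d$, hence trivially on its composition factors over $E$. So $\bar E=E/\mathrm{rad}\,E$ is commutative. It is thus a product of number fields and has a finite automorphism group.

Let $\Phi$ be the kernel of $\pi_0\to\bar E^*$. It consists of the elements of $\pi_0$ that are unipotent on $\mathfrak d$, so it is normal in $\pi$. It is nilpotent, because it acts unipotently on $\mathfrak d$ and $\Phi/D$ is abelian. Since $\varphi\,\Ad(g)\,\varphi^{-1}=\Ad(\varphi(g))$, conjugation by $\varphi$ is an automorphism of $E$. The induced automorphism of $\bar E$ has finite order. This proves (1), and shows that $\varphi^{-1}(\Phi)=\Phi$.

(2). Split the Lie algebra of $\Phi$ as $\mathfrak f=\mathfrak n\oplus\mathfrak u$, where $\varphi$ has non-unit eigenvalues on $\mathfrak n$ and unit eigenvalues on $\mathfrak u$. This splitting is defined over $\Q$. The bracket $\mathfrak f\otimes\mathfrak n\to\mathfrak f$ is $\varphi$-equivariant, and no eigenvalue on its source is a unit. So $\mathfrak n$ is an ideal.

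Let $E'\subseteq\mathrm{End}(\mathfrak f)$ be the $\Z$-span of $\Ad(\pi)$. It is finitely generated, because $\Ad(\pi)$ preserves a lattice. Conjugation by $\varphi$ maps $E'$ into itself, so its eigenvalues there are algebraic integers. The same reasoning, applied to the evaluation $E'\otimes\mathfrak n\to\mathfrak f$, shows that $\mathfrak n$ is $\Ad(\pi)$-invariant.

Put $N=\Phi\cap\exp\mathfrak n$, and let $N_i$ be the intersection of $N$ with the $i$th term of the upper central series of $\Phi$. Each $N_i$ is the intersection of $\Phi$ with the exponential of an ideal invariant under $\varphi$ and $\Ad(\pi)$. This gives (2), normality, and $\varphi^{-1}(N_i)=N_i$.

(3). The group $\Phi/N$ is torsion-free, and the eigenvalues of $\varphi$ on it are units. So $\varphi$ is bijective on $\Phi/N$. It is also bijective on $\pi_0/\Phi$ and on the finite group $\pi/\pi_0$.

(4). We have $\varphi(G)=G$, and $G$ contains every subgroup with this property. Since $\varphi^{-1}(N)=N$, the map $\varphi$ sends $N\cap G$ onto itself. So $N\cap G=1$ by (2).

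We now find, by descending induction, subgroups $H_i\le\pi/N_i$ with $\varphi(H_i)=H_i$ whose images in $\pi/N$ have finite index. Take $H_c=\pi/N$. To obtain $H_{i-1}$, apply Lemma \ref{lem_lift} to the preimage of $H_i$ in $\pi/N_{i-1}$, with $Z=N_i/N_{i-1}$. Finally $H_0\le G$, which proves (4).
\end{proof}

\section{Algebraic Finiteness}\label{sec_algebra}
We prove Theorem \ref{thm_module}. The essential step is to find one vector fixed by a finite-index subgroup of an abelian normal subgroup.

\begin{proposition}\label{prop_fixed}
Let $\pi,\varphi,\fM,\eta$ be as in Theorem \ref{thm_module}, with $\fM\ne0$. Let $Z$ be a free abelian normal subgroup of $\pi$, with centralizer $C$, such that $\varphi(Z)\le Z$ and $\varphi$ is unit-free on $Z$. Assume that $\pi/C$ is abelian and that $\varphi(g)\in gC$ for all $g\in\pi$. Then some $Z^{(j)}$ fixes a nonzero element of $\fM$.
\end{proposition}
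\begin{proof}
Let $R=\Z[Z]$. The map $\varphi\colon R\to R$ is injective and finite, and it commutes with the conjugation action of $\pi$. For $g\in\pi$ and $k\ge1$ we may replace $(\varphi,\eta)$ by $(g\varphi^k(\cdot)g^{-1},g\eta^k)$. Indeed, on $Z$ the action of $g$ commutes with $\varphi$ and has unit eigenvalues, so all hypotheses persist.

\emph{Step 1: an invariant associated prime.}
Let $\mathcal S$ be the set of associated primes $P$ of the $R$-module $\fM$ for which $\dim R/P$ is least. It is nonempty, and its members are maximal among the associated primes. For $P\in\mathcal S$ put $U_P=\{x\in\fM\mid Px=0\}$. Every nonzero element of $U_P$ has annihilator exactly $P$. Distinct members of $\mathcal S$ are incomparable, so the sum of the $U_P$ is direct.

We have $gU_P=U_{gP}$, where $gP$ denotes the conjugate ideal. Since $\fM$ is Noetherian over $\Z[\pi]$, the set $\mathcal S$ has finitely many $\pi$-orbits. Also, $U_P$ is Noetherian over the group ring of the stabilizer of $P$. This is because any submodule $U'$ over that ring equals $U_P\cap\Z[\pi]U'$.

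By \eqref{eqn_twisted}, $\mathrm{Ann}_R(\eta^{-1}x)=\varphi^{-1}(\mathrm{Ann}_Rx)$. As $\varphi$ is finite, $P\mapsto\varphi^{-1}(P)$ preserves $\dim R/P$. It is therefore a $\pi$-equivariant self-map of $\mathcal S$. Some orbit is periodic under it, say $\varphi^{-k}(P)=gP$. After the replacement above, we may assume $\varphi^{-1}(P)=P$.

Then $\eta^{-1}$ maps each summand of $W=\bigoplus_{P'\in\pi P}U_{P'}$ into itself. Since $\eta^kU_{P'}$ is the set of elements killed by $\varphi^k(P')$, the subgroups
\[
W\subseteq\eta W\subseteq\eta^2W\subseteq\cdots
\]
are $\pi$-submodules. This chain stabilizes, so $\eta W=W$. Hence $\eta U=U$ for $U=U_P$.

\emph{Step 2: $\varphi$ is onto on the residue field.}
Let $A=R/P$, let $K$ be its fraction field, and let $\Sigma$ be the stabilizer of $P$ in $\pi$. Since $C\le\Sigma$, we have $\varphi(\Sigma)\le\Sigma$. The map $\varphi$ induces a finite injection $A\to A$ and an embedding $K\to K$.

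As $U$ is torsion-free over $A$, the space $V=K\otimes_AU$ is nonzero, and $\Sigma$ acts semilinearly on it. Extend $\eta$ to $V$ by $\eta(x/a)=\eta(x)/\varphi(a)$. The extension is bijective, because each nonzero element of $A$ divides a nonzero element of $\varphi(A)$.

Regard $K$ as a subring of $\mathrm{End}_\Z(V)$, so that $\eta a\eta^{-1}=\varphi(a)$. The fields $K_k=\eta^{-k}K\eta^k$ form an ascending chain. Let $L$ be their union. The group $\Sigma$ normalizes each $K_k$, because $\eta^k\Sigma\eta^{-k}$ acts through $\varphi^k(\Sigma)\le\Sigma$. Thus $L\otimes_{K_k}V$ is a module over the skew group ring $L\rtimes\Sigma$, by
\[
g(a\otimes v)=gag^{-1}\otimes gv .
\]
This ring is Noetherian, since $L$ is a field and $\Sigma$ is virtually polycyclic \cite[Theorem~1.5.12]{MR}. If $x_1,\dots,x_r$ generate $U$ over $\Z[\Sigma]$, then the elements $1\otimes x_i$ generate $L\otimes_KV$ over $L\rtimes\Sigma$. Consequently, in the sequence of $L\rtimes\Sigma$-linear surjections
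\[
L\otimes_{K}V\longrightarrow L\otimes_{K_1}V\longrightarrow L\otimes_{K_2}V\longrightarrow\cdots,
\]
some map $L\otimes_{K_k}V\to L\otimes_{K_{k+1}}V$ is injective. Choose a basis of $V$ over $K_{k+1}$. This map then becomes a nonempty direct sum of copies of the multiplication $L\otimes_{K_k}K_{k+1}\to L$. Comparing dimensions over $L$ gives $K_{k+1}=K_k$. Hence $\varphi(K)=K$.

\emph{Step 3: units.}
This step follows B.~Wang's use of normalization and units in \cite[Section~4]{QS}. Let $A'$ be the integral closure of $A$ in $K$. It is also the integral closure of $\varphi(A)$ in $\varphi(K)=K$, so $\varphi(A')=A'$. The domain $A'$ is a finitely generated $\Z$-algebra. Therefore its unit group $A'^*$ is finitely generated \cite[Chapter~2, \S7]{Lang}.

As $\varphi$ is an automorphism of $A'^*$, its eigenvalues on $A'^*\otimes\Q$ are units. The equivariant map $Z\otimes\Q\to A'^*\otimes\Q$ must then be zero. So $Z$ has finite image in $A^*$, and some $Z^{(j)}$ acts trivially on $U\neq0$.
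\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_module}]
Restrict $\fM$ to $\pi_0$, over which it is still finitely generated. Replace $(\varphi,\eta)$ by a power, so that $\varphi$ is the identity on $\pi_0/\Phi$. Call a $\pi_0$-submodule $\fM'$ \emph{stable} if $\eta\fM'=\fM'$. We claim that if $\fM\ne0$, then $N$ acts through a finite group on some nonzero stable submodule.

Choose a nonzero stable $\fM'$ for which the image of $N$ in $\mathrm{Aut}(\fM')$ has least Hirsch length. Denote images in $\mathrm{Aut}(\fM')$ by bars. Conjugation by $\eta$ is an injective endomorphism of $\bar\pi_0$ induced by $\varphi$.

Suppose $\bar N$ is infinite, and take the least $i$ with $\bar N_i$ infinite. The $\bar N_i$-conjugates of any $f\in\bar\Phi$ lie in the finite set $f\bar N_{i-1}$. Hence $\bar N_i^{(a)}$ is central in $\bar\Phi$ for $a=|\bar N_{i-1}|!$. For suitable $b$, the group $Z=(\bar N_i^{(a)})^{(b)}$ is free abelian. It is normal in $\bar\pi_0$, invariant under $\varphi$, and of finite index in $\bar N_i$. The space $Z\otimes\Q$ is an equivariant quotient of $(N_i/N_{i-1})\otimes\Q$, so $\varphi$ is unit-free on $Z$.

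Since $\bar\Phi$ centralizes $Z$, Proposition \ref{prop_fixed} applies to $\bar\pi_0$ and $\fM'$. Thus the submodule $W\subseteq\fM'$ fixed by some $Z^{(j)}$ is nonzero. Now $\eta^kW$ is the fixed set of $\varphi^k(Z^{(j)})$. This subgroup is normal in $\bar\pi_0$, because $\varphi|_Z$ commutes with conjugation. So the $\eta^kW$ form an ascending chain of submodules, and $W$ is stable. The image of $N$ in $\mathrm{Aut}(W)$ has smaller Hirsch length than $\bar N$. This contradiction proves the claim.

The quotient by a stable submodule again satisfies the hypotheses. By the claim and the ascending chain condition, $\fM$ has a finite filtration by $\pi_0$-submodules such that some $N^{(j)}$ acts trivially on every factor. So $N^{(j)}$ acts unipotently.

If $[\pi:NH]<\infty$, then $N^{(j)}(H\cap\pi_0)$ has finite index in $\pi_0$. Each factor is finitely generated over this subgroup, hence over $H\cap\pi_0$. The same then holds for $\fM$.
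\end{proof}

\section{CW Complexes}\label{sec_CW}
We recall Wall's criteria \cite[Theorems~A, B, F]{Wall65}. Suppose $Y$ is connected, $\pi_1(Y)$ is finitely presented, and $\Z[\pi_1(Y)]$ is Noetherian. Then $Y$ is homotopy equivalent to a complex of finite type if and only if every $H_i(\widetilde Y;\Z)$ is a finitely generated $\Z[\pi_1(Y)]$-module. It is finitely dominated if and only if, in addition, it is dominated by a finite-dimensional complex.

\begin{proof}[Proof of Theorem \ref{thm_finite}]
(1). The image of $\varphi$ is proper and has finite index. Apply Proposition \ref{prop_structure}. Its part (3) shows that $N\ne1$.

(2). Each $H_i(\widetilde X;\Z)$ is finitely generated over $\Z[\pi]$. The map $qh$ lifts to a $\varphi$-equivariant homotopy equivalence of $\widetilde X$, which induces a bijection $\eta$ satisfying \eqref{eqn_twisted}. By Theorem \ref{thm_module}, $H_i(\widetilde X;\Z)$ is finitely generated over $\Z[H]$. Since $H$ is virtually polycyclic, Wall's criteria apply to $X_H$. Domination by a finite-dimensional complex passes to covers, so both assertions follow.
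\end{proof}

\begin{remark}
Let $\pi$ be arbitrary and $X$ of finite type. Suppose $G_0$ is normal in $\pi$, $\varphi(G_0)=G_0$, and $\pi/G_0$ is virtually polycyclic. Then $qh$ lifts to a homotopy equivalence of $X_{G_0}$. Theorem \ref{thm_module} shows that every $H_i(X_{G_0};\Z)$ is finitely generated over $\Z[G/G_0]$. Compare \cite[Theorem~5.1]{QS}, where $\pi/G_0$ is abelian.
\end{remark}

\section{Poincar\'e Duality Spaces}\label{sec_Poincare}
In \cite{QS}, duality for $\overline X$ comes from a fibration with fiber $\overline X$. When $G$ is not normal, we use the unipotence in Theorem \ref{thm_module} instead.

\begin{proof}[Proof of Theorem \ref{thm_Poincare}]
(1). Finite domination follows from Theorem \ref{thm_finite}. Only finitely many $H_i(\widetilde X;\Z)$ are nonzero, so some $N^{(j)}$ acts unipotently on all of them. A finite cover of a Poincar\'e space is a Poincar\'e space. We may therefore replace $N$ by $N^{(j)}$ and $\pi$ by $N^{(j)}G$, which does not change $\overline X$. Thus $\pi=N\rtimes G$, and $N$ acts simply transitively on $\pi/G$.

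Since $N$ is the fundamental group of a closed orientable aspherical $n$-manifold, $H^*(N;\Z[\pi/G])$ is a copy of $\Z$ in degree $n$. Let $\epsilon\colon\pi/N\to\{\pm1\}$ describe the action on it. Superscripts will denote twisting by characters. By the Hochschild--Serre spectral sequence, there is a class
\[
\tau\in H^n(\pi;\Z[\pi/G]^\epsilon)
\]
that restricts to a generator on $N$.

Let $W$ be any $G$-module. Write $\mathcal C=\prod_{gG}gW$ and $\mathcal I=\bigoplus_{gG}gW$ for the coinduced and induced $\pi$-modules. Selecting a coordinate defines a pairing $\mathcal C\otimes\Z[\pi/G]\to\mathcal I$. Together with $\tau$, it gives a morphism $\mathcal C\to\mathcal I^\epsilon[n]$ in the derived category of $\Z[\pi]$, which induces cup product with $\tau$. Let $\mathcal T$ be its cone.

The cohomology $H^*(N;\mathcal C)$ is $W$ in degree $0$. The cohomology $H^*(N;\mathcal I)=H^*(N;\Z[N])\otimes W$ is $W$ in degree $n$. By the choice of $\tau$, cup product identifies the two. Hence $R\Gamma(N,\mathcal T)=0$. For every $\pi$-module $A$ with trivial $N$-action, it follows that
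\[
R\mathrm{Hom}_\pi(A,\mathcal T)=R\mathrm{Hom}_{\pi/N}(A,R\Gamma(N,\mathcal T))=0.
\]
By unipotence, $C_*(\widetilde X)$ is a finite iterated extension of shifts of such modules. So $R\mathrm{Hom}_\pi(C_*(\widetilde X),\mathcal T)=0$.

Let $w$ be the orientation character of $X$. Using Shapiro's lemma at both ends, we obtain isomorphisms
\[
H^i(\overline X;W)=H^i(X;\mathcal C)\xrightarrow{\cup\tau}H^{i+n}(X;\mathcal I^\epsilon)\xrightarrow{\cap[X]}H_{d-n-i}(X;\mathcal I^{\epsilon w})=H_{d-n-i}(\overline X;W^{\epsilon w}).
\]
Up to sign, the composite is cap product on $\overline X$ with the class
\[
\tau\cap[X]\in H_{d-n}(X;\Z[\pi/G]^{\epsilon w})=H_{d-n}(\overline X;\Z^{\epsilon w}).
\]
This class does not depend on $W$, so (1) holds.

(2). The torsion-free group $Q=\pi/G$ contains $N$ with finite index. It therefore acts affinely on the real Mal'cev completion of $N$, with quotient an infra-nilmanifold $B$. By \cite{LR}, the isomorphism $Q\to\varphi(Q)$ is conjugation by an affine map $\alpha$.

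The linear part of $\alpha$ agrees with $\varphi$ up to an inner automorphism, so it does not have $1$ as an eigenvalue. Hence $\alpha$ has a fixed point, which we take as base point. It descends to a covering $\psi$ that induces $\varphi$ on $Q$. In particular $\bigcap_k\operatorname{im}\psi_\#^k=1$.

Let $p\colon X\to B$ induce $\pi\to Q$. Its homotopy fiber is $\overline X$. The square commutes up to homotopy because $B$ is aspherical. The induced map of homotopy fibers is a lift of $qh$ to $\overline X$, which is a homotopy equivalence because $\varphi(G)=G$. So the square is a homotopy pullback.
\end{proof}

\begin{remark}
The quotient $\pi/G$ can have torsion. Let the infinite dihedral group $\{x\mapsto\pm x+j\}$ act on $\mathbb R\times S^2$, with the reflections acting antipodally on $S^2$. The map $(x,v)\mapsto(3x+\frac12,v)$ induces a triple self-covering of the quotient. Take a base point over the fixed point $x=-\frac14$. Every nontrivial element of $\varphi^k(\pi)$ moves $-\frac14$ by at least $3^k/2$, so $G=1$. Thus $K(\pi/G,1)$ is not finitely dominated, and \cite[Question~11.2]{QS} also has a negative answer.
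\end{remark}

\section{High Dimensional Manifolds: Fibering}\label{sec_fibering}
We use the following form of the fibering theorem of Farrell \cite{Farrell} and Siebenmann \cite{Siebenmann}. See \cite{KS} for the topological category.

\begin{theorem}\label{thm_Farrell}
Let $M$ be a closed connected $\mathrm{CAT}$ manifold of dimension at least $6$ with $\mathrm{Wh}(\pi_1(M))=0$. An epimorphism $\pi_1(M)\to\Z$ whose infinite cyclic cover is finitely dominated is induced by a $\mathrm{CAT}$ bundle projection.
\end{theorem}

For torsion-free virtually polycyclic groups, $\mathrm{Wh}$ and $\widetilde K_0$ vanish by Farrell and Hsiang \cite{FH}.

\begin{proof}[Proof of Theorem \ref{thm_circle}]
If $\theta(N)\ne0$, then $N\ker\theta$ has finite index in $\pi$. So $M_{\ker\theta}$ is finitely dominated by Theorem \ref{thm_finite}, and Theorem \ref{thm_Farrell} applies.

Suppose $\pi$ is nilpotent. As $G$ has infinite index, so does $G[\pi,\pi]$. Hence some epimorphism $\theta\colon\pi\to\Z$ vanishes on $G$. It cannot also vanish on $N$, since $NG$ has finite index.
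\end{proof}

\begin{remark}
The proofs of \cite[Theorems~H, I, J]{QS} produce approximate fibrations, block bundles and stable bundles over $\mathbb T^n$. Once $\pi/G\cong\Z^n$ is given, they use commutativity only for the finiteness and duality of $\overline M$, and for the vanishing of $\mathrm{Wh}$ and $\widetilde K_0$. Those theorems therefore extend to torsion-free virtually polycyclic $\pi$ with $G$ normal and $\pi/G\cong\Z^n$.
\end{remark}

\section{High Dimensional Manifolds: Splitting}\label{sec_split}
In this section $B$ is an $n$-dimensional nilmanifold. A map out of $B$ is \emph{virtually null} if it becomes null-homotopic on some finite cover of $B$. Killing torsion obstructions in finite covers is a standard device; see for instance Davis's appendix to \cite{FKS}. The role of the self-covering will be to force the rational obstructions to vanish.

\begin{lemma}\label{lem_torsion}
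A map $c\colon B\to Y$ to a connected space is virtually null in either of the following cases:
\begin{enumerate}
\item all homotopy groups of $Y$ are torsion;
\item $Y$ is simple, and $c$ becomes null-homotopic in the rationalization $Y_\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The image of $c_\#$ is a finitely generated torsion nilpotent group, so it is finite. After a finite cover, $c$ lifts to $\widetilde Y$. The successive obstructions to lifting it up the Whitehead tower lie in $H^k(B;\pi_k(Y))$ for $2\le k\le n$. Each comes from a finite coefficient subgroup. Finitely generated nilpotent groups are good in the sense of Serre \cite[I, \S2.6]{Serre}, so each obstruction dies in a finite cover.

(2). Lift $c$ to the homotopy fiber of $Y\to Y_\Q$, and apply (1) to a component of that fiber.
\end{proof}

\begin{lemma}\label{lem_null}
Let $\psi\colon B\to B$ be induced by a unit-free endomorphism $\varphi$ of $N=\pi_1(B)$. Let $Y$ be a connected CW complex. Suppose that $\pi_k(Y)$ is finitely generated for $k\ge2$, and that every nilpotent subgroup of $\pi_1(Y)$ is finitely generated. If $c\colon B\to Y$ is freely homotopic to $c\psi$, then $c$ is virtually null.
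\end{lemma}
\begin{proof}
Let $\Delta=c_\#(N)$. There is $\delta\in\pi_1(Y)$ with $c_\#\varphi=\delta c_\#\delta^{-1}$. The ascending union of the groups $\delta^{-k}\Delta\delta^k$ is nilpotent, hence finitely generated. Thus $\delta\Delta\delta^{-1}=\Delta$, and $\varphi$ descends to an automorphism of $\Delta$. Its eigenvalues on $H_1(\Delta;\Q)$ are units, and they are also eigenvalues of $\varphi$ on $N$. So $H_1(\Delta;\Q)=0$, and $\Delta$ is finite.

Replace $N$ by $N^{(j)}$, where $j=|\Delta|$. The map $\psi$ lifts to this cover, and the hypotheses persist. Now $c$ lifts to $\tilde c\colon B\to\widetilde Y$, and $\tilde c\psi\simeq\gamma\tilde c$ for some deck transformation $\gamma$. By Lemma \ref{lem_torsion}, it suffices to show that $\tilde c$ is rationally null.

Let $Y_k$ be the Postnikov sections of $\widetilde Y_\Q$, and let $c_k\colon B\to Y_k$ be induced by $\tilde c$. Suppose $c_{k-1}$ is null, where $k\ge2$. Then $c_k$ is the image of a class
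\[
o\in V:=H^k(B;\pi_k(Y)\otimes\Q).
\]
The fibration $Y_k\to Y_{k-1}$ is principal. So two elements of $V$ have the same image in $[B,Y_k]$ exactly when they differ by an element of
\[
I=\operatorname{im}\big([B,\Omega Y_{k-1}]\to V\big).
\]
The power maps of $\Omega Y_{k-1}$ are equivalences, so $I$ is divisible and is a subspace. It is the set of classes that become null in $Y_k$, so it is invariant under $T=\gamma_*^{-1}\psi^*$. The homotopy $\tilde c\psi\simeq\gamma\tilde c$ gives $(T-1)o\in I$.

By Nomizu's theorem \cite{Nomizu}, the eigenvalues of $\psi^*$ on $H^k(B;\Q)$ are products of $k$ eigenvalues of $\varphi$. The eigenvalues of $\gamma_*$ on $\pi_k(Y)\otimes\Q$ are units. So no eigenvalue of $T$ is a unit, and $T-1$ is invertible on $V/I$. Hence $o\in I$ and $c_k$ is null. Since $B$ has dimension $n$, induction up to $k=n$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop_surgery}
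Let $M$ be a closed $\mathrm{CAT}$ $m$-manifold with $m-n\ge5$, and let $F_0$ be a simply connected finite complex. Suppose $e=(p,r)\colon M\to B\times F_0$ is a homotopy equivalence, and the rational Pontrjagin classes of $M$ lie in the image of $r^*$. Then a finite cover of $M$ is $\mathrm{CAT}$ isomorphic to the product of a finite cover of $B$ and a simply connected closed $\mathrm{CAT}$ manifold.
\end{proposition}
\begin{proof}
\emph{Step 1: the fiber.}
There are nilmanifolds $B=B_0\supset\dots\supset B_n=\{b\}$ such that $B_{i+1}$ is the fiber of a bundle $B_i\to S^1$. Applying Theorem \ref{thm_Farrell} $n$ times gives closed $\mathrm{CAT}$ manifolds $M=M_0\supset\dots\supset M_n=F$. Here $M_i\simeq B_i\times F_0$, and $M_{i+1}$ is the fiber of a bundle $M_i\to S^1$.

The $B_i$ are aspherical, so we can homotope $p$ to be compatible with these bundles. Then $p$ is transverse to $b$, with $p^{-1}(b)=F$. The restriction $r|_F$ is a homotopy equivalence. We use it to replace $F_0$ by $F$, so that $r|_F\simeq\mathrm{id}$.

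\emph{Step 2: the normal invariant.}
Let $\nu\in[B\times F,\GTOP]$ be the normal invariant of $e$. By Step 1, it is trivial on $\{b\}\times F$. Since $F$ has trivial normal bundle in $M$, the hypothesis gives $p_i(M)=r^*p_i(F)$ rationally. As $B$ is parallelizable, this equals $e^*p_i(B\times F)$.

The Pontrjagin classes give a rational equivalence $\GTOP\to\prod_{i\ge1}K(\Q,4i)$, so $\nu$ is rationally trivial. Its adjoint maps $B$ to the null component of $\Map(F,\GTOP)$, which is an H-space. The adjoint is rationally null because $F$ is a finite complex. By Lemma \ref{lem_torsion}, we may pass to a finite cover of $B$ and assume $\nu=0$.

\emph{Step 3: a homeomorphism.}
Put $N=\pi_1(B)$, and recall that $\mathrm{Wh}(N)=0$. By \cite[Theorem~18.5]{Ranicki}, the map to $L_{m+1}(\Z[N])$ in the topological surgery sequence of $B\times F$ is the assembly map
\[
H_{m+1}(B\times F;\mathbf L\langle1\rangle)\longrightarrow H_{m+1}(B;\mathbf L\langle1\rangle)\longrightarrow L_{m+1}(\Z[N]).
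\]
The first arrow is split surjective. The second is surjective: we have $H_{m+1}(B;\mathbf L\langle1\rangle)=H_{m+1}(B;\mathbf L)$ since $m>n$, and assembly is an isomorphism for poly-$\Z$ groups (see \cite[\S15B]{Wall70}). Hence $L_{m+1}(\Z[N])$ acts trivially on the structure set, and $e$ is homotopic to a homeomorphism. This settles the case of TOP.

\emph{Step 4: smoothing.}
Let CAT be PL or DIFF. By \cite[Essay~IV]{KS}, the structure of $M$ differs from the product structure by a class in $[B\times F,\mathrm{TOP}/\mathrm{CAT}]$. Each component of $\Map(F,\mathrm{TOP}/\mathrm{CAT})$ has finite homotopy groups. By Lemma \ref{lem_torsion}, after another finite cover of $B$ this class is pulled back from some $\sigma\in[F,\mathrm{TOP}/\mathrm{CAT}]$. Since $\dim F\ge5$, the class $\sigma$ defines a CAT structure $F_\sigma$ on $F$. The structure of $M$ is then concordant, hence isomorphic, to that of $B\times F_\sigma$.
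\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_split}]
Since $G$ is finite, $N$ has finite index. By Theorem \ref{thm_finite} with $H=1$, the simply connected space $\widetilde X$ is finitely dominated. So it is homotopy equivalent to a finite complex $F_0$.

Let $B$ be the nilmanifold with fundamental group $N$, let $\psi$ be induced by $\varphi|_N$, and let $p\colon X_N\to B$ be the classifying map. The map $qh$ lifts to $f\colon X_N\to X_N$, with $pf\simeq\psi p$. This square is a homotopy pullback, because $f$ lifts to a homotopy equivalence of $\widetilde X$.

In case (1), let $K$ be a point and $\lambda\colon X_N\to K$ the constant map. In case (2), put $K=\prod_{0<4i\le m}K(\Z,4i)$. Let $\lambda\colon X_N\to K$ represent integral lifts of nonzero multiples of the rational Pontrjagin classes. Then $f^*\lambda-\lambda$ is torsion. After taking a further multiple, we have $\lambda f\simeq\lambda$.

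Consider fibrations with fiber $F_0$ together with a map from the total space to $K$. They are classified by the Borel construction of the monoid $\hAut(F_0)$ of self-equivalences acting on $\Map(F_0,K)$. Let $c\colon B\to Y$ classify $(p,\lambda)$, where $Y$ is a component of this space. The homotopy pullback and the relation $\lambda f\simeq\lambda$ say that $c\psi\simeq c$.

We check the hypotheses of Lemma \ref{lem_null}. In positive degrees, $\Map(F_0,K)$ and $\hAut(F_0)$ have finitely generated abelian homotopy groups, since $F_0$ is finite and simply connected. So $\pi_k(Y)$ is finitely generated for $k\ge2$. Also $\pi_1(Y)$ is an extension of a subgroup of $\pi_0\hAut(F_0)$ by a finitely generated abelian group. By \cite[Theorem~10.3]{Sullivan}, $\pi_0\hAut(F_0)$ is an extension of an arithmetic group by a finite group. Solvable subgroups of $\mathrm{GL}_r(\Z)$ are polycyclic \cite{Segal}. Hence nilpotent subgroups of $\pi_1(Y)$ are finitely generated.

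By Lemma \ref{lem_null}, $c$ is null on a finite cover $B'$ of $B$. The corresponding cover of $X_N$ is thus homotopy equivalent to $B'\times F_0$, in such a way that $\lambda$ is pulled back from $F_0$. This proves (1). Proposition \ref{prop_surgery} then gives (2).
\end{proof}

\begin{remark}\label{rmk_sharp}
The finiteness of $G$ cannot be dropped. The Heisenberg $3$-manifold has the self-covering $x\mapsto x^2$, $y\mapsto y$ on generators, but none of its finite covers is a nontrivial product.

In DIFF and PL the bound $m-n\ge5$ cannot be lowered, by \cite[Theorem~F]{QSW}.

A tangential hypothesis is also needed. The proof of \cite[Theorem~M]{QS} gives smooth manifolds $M\simeq\mathbb T^n\times S^2$ with $p_2(M)\neq0$ rationally. The class $p_2(M\times S^5)$ survives in every finite cover and dies in the universal cover. This cannot happen for a product as in Theorem \ref{thm_split}.
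\end{remark}

\section{Non-Polycyclic Fundamental Groups}\label{sec_example}
We prove Theorem \ref{thm_example}. The construction rests on the identity
\begin{equation}\label{eqn_Frobenius}
(1+s)^\ell=1+s^\ell=u(1+s)u^{-1}\qquad\text{in }\F_\ell[\Gamma].
\end{equation}
We realize $1+s$ by a self-map of a finite complex that is conjugate, up to homotopy, to its own $\ell$th power.

\begin{proof}[Proof of Theorem \ref{thm_example}]
\emph{Step 1: the self-map.}
Let $C$ be the presentation $2$-complex of $\Gamma$. Let $P=S^3\cup_\ell e^4$ be the Moore space, and put $Y=C\vee P$. Since $P$ is a double suspension, the set $[P,Y]_*$ of based homotopy classes is a $\Z[\Gamma]$-module. A based self-map of $Y$ that is the identity on $\pi_1$ acts linearly on it.

As $\ell$ is odd, $\pi_4(P)=0$. So $[P,P]_*$ embeds in $\pi_3(P)=\Z/\ell$. The inclusion $\iota\in[P,Y]_*$ therefore satisfies $\ell\iota=0$.

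For $a\in\F_\ell[\Gamma]$, let $f_a\colon Y\to Y$ be a cellular map that is the identity on $C$ and represents $a\iota$ on $P$. By linearity, there are based homotopies $f_af_b\simeq f_{ba}$. Put $f=f_{1+s}$ and $w=f_{u^{-1}}$. Then $w$ is a homotopy equivalence with inverse $f_u$, and \eqref{eqn_Frobenius} gives
\[
f^\ell w\simeq f_{u^{-1}(1+s)^\ell}=f_{(1+s)u^{-1}}\simeq wf .
\]

\emph{Step 2: the self-covering.}
Let $X$ be the mapping torus of $f$. It is a finite $5$-dimensional complex with $\pi_1(X)=\Gamma\times\Z$. Its $\ell$-fold cyclic cover $X'$ is homotopy equivalent to the mapping torus of $f^\ell$. Thus $w$ and the based homotopy above give a homotopy equivalence $h\colon X\to X'$. It is the identity on $\Gamma$ and sends the generator of $\Z$ to the generator of $\ell\Z$. This proves (1).

\emph{Step 3: failure of finiteness.}
We have $H_3(\widetilde Y;\Z)=\F_\ell[\Gamma]$, and $f$ acts on it by right multiplication by $1+s$. This map is injective but not surjective. Indeed, $\F_\ell[\Gamma]$ is a free right module over $\F_\ell[s^{\pm1}]$, in which $1+s$ is a nonzero non-unit.

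The space $\overline X$ is the two-sided mapping telescope of $f$. It is exhausted by finite telescopes $Y_k\simeq Y$, and each inclusion $Y_k\to Y_{k+1}$ corresponds to $f$. So $H_3(\widetilde X;\Z)$ is the strictly ascending union of the groups $H_3(\widetilde Y_k;\Z)$.

Suppose $\overline X$ had the homotopy type of a complex with finite $3$-skeleton $K$. Then $H_3(\widetilde K;\Z)\to H_3(\widetilde X;\Z)$ would be onto. But the image of $K$ lies in some $Y_k$, which is a contradiction. This proves (2).

\emph{Step 4: manifolds.}
Replace $X$ by a homotopy equivalent finite $5$-dimensional simplicial complex. The group $\Gamma\times\Z$ is torsion-free and solvable, so its Whitehead group vanishes by \cite{Wegner}. Hence $h$ is simple.

For $m\ge10$, let $M$ be the boundary of a smooth regular neighborhood of $X$ in $\mathbb R^{m+1}$. By \cite[Theorem~O]{QS} and its proof, there is a diffeomorphism from $M$ to its $\ell$-fold cover that induces $\varphi$. The retraction $M\to X$ is $(m-5)$-connected by general position. A $3$-connected map from a finite complex to $\overline M$ would therefore give one to $\overline X$. Step 3 rules this out.
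\end{proof}

\section{Further Questions}\label{sec_question}
Theorem \ref{thm_example} uses an element of infinite order that is conjugate to a proper power of itself. Hyperbolic groups have no such elements.

\begin{question}
Suppose $X$ is finite, $G$ is hyperbolic and normal, and $\pi/G\cong\Z$. Is $\overline X$ finitely dominated?
\end{question}

Theorem \ref{thm_split} describes the manifold, but not the self-covering map.

\begin{question}
Suppose $h$ in Theorem \ref{thm_split}(2) is a homeomorphism. Can the splitting be chosen so that an iterate of $qh$ lifts, up to homotopy, to the product of a self-covering of $B$ and a homeomorphism of $F$?
\end{question}

Finally, Nekrashevych and Pete \cite{NP} ask whether a finitely generated $\pi$ must be virtually nilpotent when $\varphi(\pi)$ has finite index and $G$ is finite. A positive answer would remove the polycyclic hypothesis from Theorem \ref{thm_split} for finite coverings.

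\end{document}
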